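\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbf E}
\newcommand{\M}{\mathbf M}
\newcommand{\cB}{\mathcal B}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\gam}{\gamma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{The monodromy of large\\ self-adjoint matrix pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If $A$ and $B$ are self-adjoint $N\times N$ matrices, continuing the eigenvalues of $A+\gam B$ from $\gam=0$ to $\gam=\infty$ along a complex curve matches the spectrum of $A$ with that of $B$. We determine the limit of this permutation as $N\to\infty$ when $A$ and $B$ are independent GUE matrices. It is obtained by ordering uniform points of a disc along two directions, and the angle between the directions is an explicit integral along the curve. For the ray $\arg\gam=\theta$ the proportion of inverted pairs tends to $\theta/\pi$. Continuation around a loop rotates the spectrum by half the enclosed spherical area.
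\end{abstract}

AMS subject classifications: 15A22, 47A55, 60B20.

\section{Introduction}

Let $A$ and $B$ be self-adjoint matrices with eigenvalues $\alpha_1<\dots<\alpha_N$ and $\beta_1<\dots<\beta_N$. Let $\gam$ travel from $0$ to $\infty$ along a curve $g$ in the upper half-plane on which $A+\gam B$ has simple spectrum. The eigenvalue that starts at $\alpha_j$ is then asymptotic to $\gam\beta_{\pi(j)}$ for some permutation $\pi$. Davies \cite{D} introduced this permutation for sectorial $B$ and showed by small examples that it depends on $g$. It changes by a transposition whenever $g$ is moved across a simple branch point, and the half-plane generically contains $N(N-1)/2$ of these. The problem is to say which permutation occurs.

We solve this problem, in the limit $N\to\infty$, for independent matrices from the Gaussian unitary ensemble (GUE). Put
\begin{equation}\label{Theta}
\Theta=\int_g \arg\gam\; d\Big(\frac{|\gam|^2}{1+|\gam|^2}\Big),
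\end{equation}
so that $\Theta=\theta$ for the ray $\arg\gam=\theta$. Theorem~\ref{main} states that the empirical distribution of the pairs $N^{-1/2}(\alpha_j,\beta_{\pi(j)})$ converges to the law of
\[
\big(2\Re Z,\ 2\Re(e^{-i\Theta}Z)\big),
\]
where $Z$ is uniform in the unit disc. We deduce it from Theorem~\ref{flow}, which describes all but $o(N)$ of the individual eigenvalue curves. The angle $\Theta$ is a geometric phase in the sense of Berry \cite{B}.

Gr{\o}sfjeld, Shapiro and Zarembo \cite{GSZ} studied the monodromy of this random pencil numerically for $N=3$, and Shapiro \cite{S} found the limiting distribution of its branch points. Bohigas, De Carvalho and Pato \cite{BCP} asked whether the eigenvalues of $A+itB$ remember their starting points and gave numerical evidence that they do; Example~\ref{memory} answers their question. Eigenvalue curves for perturbations of rank one are studied in \cite{D,DE}. The map $z\mapsto z+\rho\bar z$ in Theorem~\ref{flow} is used by Hall and Ho \cite{HH} to transport limiting spectral measures, and they propose it for the motion of zeros of polynomials under the heat flow.

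The spectral measures do not determine $\pi$, because they say nothing about rearrangements within the spectrum. One must show that the fluctuations in the velocity of a given eigenvalue average out, although the motion contains no fresh randomness. Sections~\ref{elliptic}--\ref{pairs} contain the estimates that we need. In Section~\ref{exchanges} we exchange the labels of two eigenvalues at random whenever they nearly collide, and prove the averaging for the modified motion by integration by parts. In Section~\ref{removal} we show that the exchanges hardly alter the law of the end points of a curve: a near collision is already almost equally likely to be resolved either way. Apart from classical facts, we use two results from \cite{AK} and \cite{CEHS}, which are stated in Section~\ref{vectors}.

\section{Elliptic matrices}\label{elliptic}

Put $n=\sqrt N$. Let $H=(H_1,\dots,H_d)$ be independent self-adjoint matrices with density proportional to $\exp(-\tr H_k^2/2)$. For $a,b\in\C^d$ write
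\[
X_a=\sum a_kH_k,\qquad a\cdot b=\sum a_kb_k,\qquad \langle a,b\rangle=a\cdot\bar b .
\]
Let $|a|=1$, put $\rho=a\cdot a$ and suppose that $s=1-|\rho|^2>0$. Each $\lam\in\C$ can be written uniquely as $\lam=\zeta+\rho\bar\zeta$, with $\zeta=(\lam-\rho\bar\lam)/s$. The elliptic law states that, if $\lam_j$ are the eigenvalues of $X_a$, the empirical distribution of the $\zeta_j/n$ converges in probability to the uniform distribution on the unit disc.

Let $P_j$ be the spectral projections, and let $v_j,u_j$ be unit right and left eigenvectors. Define $K_j=\|P_j\|/n$ and
\[
D_{jk}=(\lam_j-\lam_k)^2,\quad K_{jk}=|\lam_j-\lam_k|(K_j+K_k),\quad W_{jk}=(\lam_j-\lam_k)(P_j-P_k).
\]
These three quantities extend continuously to a $2\times2$ Jordan block, and $dD_{jk}=2\tr(W_{jk}\,dX)$. Constants may depend on $d$ and, unless we say otherwise, on a lower bound $s_0$ for $s$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

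\begin{proposition}\label{schur}
Order the eigenvalues at random and pass to an orthonormal basis in which $X_a$ is an upper triangular matrix $T$ with that diagonal.
\begin{enumerate}
\item[(i)] The eigenvalues have density proportional to
\[
\prod_{j<k}|\lam_j-\lam_k|^2\prod_j\exp\big(-(|\lam_j|^2-\Re(\bar\rho\lam_j^2))/s\big).
\]
The entries above the diagonal are complex Gaussians of variance $s$, independent of each other and of the eigenvalues.
\item[(ii)] Let $\xi(b)$ be the first column of $X_b$ without its top entry. The $\xi(b)$ are jointly complex Gaussian, and independent of the $(1,1)$ entries and the lower right minors of all the $H_k$. The entries of $\xi(b)$ are independent, with variance $|b|^2-|\langle b,a\rangle|^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is classical; see \cite{FKS}. For (ii), write $X_b$ as a linear combination of $X_a$ and $X_a^*$ plus $X_{b'}$, where $b'\perp a,\bar a$. The matrices $X_{b'}$ are independent of $X_a$ and their joint law is unitarily invariant.
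\end{proof}

Given one or two eigenvalues, the others form a determinantal process. Its kernel projects onto a space of entire functions in $L^2(e^{-|z|^2/s})$ that vanish at each given eigenvalue $\lam$. Its intensity $m$ therefore satisfies
\begin{equation}\label{fock}
m(z)\le\frac{1}{\pi s}\min\Big\{1,\frac{|z-\lam|^2}{s}\Big\},\qquad \int m\le N.
\end{equation}
By Hadamard's inequality the correlation functions are bounded by products of $m$. Hence $\E\prod(1+f(\lam_k))\le\exp\int fm$ for $f\ge0$.

Define measures $\M_\delta$, continuous in $\delta\in\C$ and carried by $\{\lam_2-\lam_1=\delta\}$, by
\begin{equation}\label{palm}
\E\sum_{j\ne k}U_{jk}=N\int_\C|\delta|^2\,\M_\delta[U_{12}]\,d^2\delta
\end{equation}
for functions $U\ge0$ of $H$ and an ordered pair of eigenvalues. Their masses are bounded, by \eqref{fock}. In particular the expected number of pairs with $|D|\le h$ is at most $CNh^2$. Since $d^2D=4|\delta|^2d^2\delta$, the measure that appears in the Kac--Rice formula for zeros of $D$ is a constant multiple of $N\M_0$.

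\begin{lemma}\label{moments}
Let $b\perp a$ be a unit vector and let a dot denote differentiation with respect to $a$ in the direction $b/n$. Then $\E K_1^3+\E|\dot\lam_1|^3\le C$, with $C$ independent of $s$. Moreover $\M_\delta[K_{12}^3]\le C$ for $|\delta|\le1$, $\M_0[|\dot D_{12}|^3]\le C$, and
\begin{equation}\label{ward}
\E\Big|\sum_{k>1}\frac1{\lam_1-\lam_k}-\bar\zeta_1\Big|^2=\frac1s .
\end{equation}
\end{lemma}

\begin{proof}
Put $V_k=s/|\lam_1-\lam_k|^2$. Solving for the left eigenvector one entry at a time, as in \cite{CM,BD}, gives $\|P_1\|^2=\prod_{k>1}(1+|g_k|^2V_k)$, where the $g_k$ are independent standard complex Gaussians. By \eqref{fock},
\[
\int V^{1/2}m\le3n,\qquad \int Vm\le2+\log N,\qquad \int V^{3/2}m\le C.
\]
As $(1+y)^{3/2}\le1+\frac32y+y^{3/2}$, we obtain $\E\|P_1\|^3\le Cn^3$. Also $\E(\sum V_k^{1/2})^3\le Cn^3$.

Let $R=(\lam_1-T')^{-1}$, where $T'$ is the lower right minor of $T$. Then
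\[
n\dot\lam_1=(X_b)_{11}+\xi(\bar a)^*R\,\xi(b).
\]
Given $R$, the last term has mean of modulus at most $\sum V_k^{1/2}$ and variance $s\|R\|_2^2\le\E(\|P_1\|^2\mid R)$. Moments of quadratic polynomials in Gaussians are comparable, and $\E\|X_b\|^3\le Cn^3$. This bounds $\E|\dot\lam_1|^3$.

Let $l=(0,1,\dots)$ be the left eigenvector for $\lam_2$. The same product formula gives $\M_\delta[\|l\|^3]\le Cn^3$. We have $|\delta|\,\|P_2\|=(|\delta|^2+|T_{12}|^2)^{1/2}\|l\|$, and $P_1$ is treated by symmetry. At $\delta=0$ we have $W_{12}=2T_{12}e_1l^*$, so $n\dot D_{12}=4T_{12}\,l^*\xi(b)$. The two bounds follow because $(T_{12},\xi(b))$ is independent of $l$.

Finally, the density has the form $|f(\lam_1)|^2e^{-|\lam_1|^2/s}$ with $f$ entire, and the quantity in \eqref{ward} is $f'/f-\bar\lam_1/s$. Integration by parts proves \eqref{ward}.
\end{proof}

A pair of eigenvalues is \emph{$\Lam$-isolated} if there is a circle of radius at most $1$ that encloses them and no others, and on which $\|(X_a-z)^{-1}\|\le n\Lam$.

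\begin{lemma}\label{isolation}
If $|\delta|\le1/\Lam$, the set on which $\lam_1,\lam_2$ are not $\Lam$-isolated has $\M_\delta$-measure at most $C\Lam^{-1/2}$.
\end{lemma}

\begin{proof}
We may assume that $r=\Lam^{-1/4}$ is small. By \eqref{fock}, the event $\Omega$ that no third eigenvalue is within $4r$ of $\lam_1$ has complement of measure at most $Cr^2$. Adding the rows of $T$ one at a time shows that
\[
1+s\,\E\big(\|(T-z)^{-1}\|_2^2\mid\lam_1,\dots,\lam_N\big)=\prod_k\big(1+s|z-\lam_k|^{-2}\big).
\]
For $r\le|z-\lam_1|\le3r$ it follows that $\M_\delta[1_\Omega\|(T-z)^{-1}\|_2^2]\le CNr^{-6}$. By subharmonicity the same bound holds for the supremum over $|z-\lam_1|=2r$. Now use Markov's inequality.
\end{proof}

A set is \emph{negligible} if its measure is $O(N^{-p})$ for every $p$. We write $U\prec U'$ if, for each $\kappa>0$, we have $U\le N^\kappa U'$ for large $N$ outside a negligible set.

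\begin{lemma}\label{transfer}
If the $N^{-10}$-neighbourhood of a set of tuples $H$ has negligible probability, then the set is negligible for $\M_0$.
\end{lemma}

\begin{proof}
The eigenvalue density divided by $|\lam_1-\lam_2|^2$ has the form $|f(\lam_2)|^2e^{-|\lam_2-\lam_1|^2/s}$ with $f$ entire. Its value at $\lam_2=\lam_1$ is therefore at most $Cr^{-4}$ times the integral of the density over $r\le|\lam_2-\lam_1|\le2r$. Take $r=N^{-11}$. Changing this one Schur coordinate moves $H$ by $O(r)$.
\end{proof}

\section{Eigenvectors}\label{vectors}

Fix $\nu>0$. The \emph{bulk} of $X_a$ is the set of points with $|\zeta|\le(1-\nu)n$. Constants may now depend on $\nu$. The next proposition is \cite[Proposition 3.1]{AK} in our normalization, together with the fact that the deterministic approximation there is of order one in the bulk. Complex $\rho$ is reduced to real $\rho$ by a rotation.

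\begin{proposition}\label{local}
Let $\kappa>0$, let $z$ be in the bulk and let $N^\kappa/n\le\eta\le n$. Outside a negligible set,
\[
cn/\eta\le\tr\big((X_a-z)^*(X_a-z)+\eta^2\big)^{-1}\le Cn/\eta .
\]
\end{proposition}

By a net argument this holds simultaneously for all such $a,z,\eta$ with $s\ge s_0$. We may also assume that $\|H_k\|\le3n$. Lemma~\ref{transfer} shows that both statements hold for $\M_0$ as well.

\begin{proposition}\label{eth}
Let $G$ have independent complex Gaussian entries of variance $1/N$, and let $Y,E$ be deterministic matrices of bounded norm. Suppose that $N^{-1}\tr(Y^*Y+\eta_0^2)^{-1}\ge1$ for a fixed $\eta_0>0$. Then the left and right singular vectors of $Y+G$, numbered from the smallest singular value, satisfy $|u_i^*Ev_j|\prec N^{-1/2}$ for $i,j\le N^{1/4}$.
\end{proposition}

This is a special case of \cite[Theorem 2.2]{CEHS}. The hypothesis puts $0$ in the bulk of the self-consistent density of that paper. Their deterministic diagonal term vanishes at $0$, where the Stieltjes transform is purely imaginary, and is Lipschitz nearby, so it is $O(j/N)$.

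\begin{lemma}\label{lipschitz}
Simultaneously for all unit $a$ with $s\ge s_0$ and all $z$ in the bulk, any unit left and right singular vectors of $X_a-z$ with singular value at most $2/n$ satisfy
\[
|u^*H_kv|+n|u^*v|\prec1 .
\]
Consequently $|\dot\lam_j|\prec K_j$ in the bulk. Also, for $|a|$ near $1$, the function
\[
F(a,z)=\min\{1,\ n/\|(X_a-z)^{-1}\|\}
\]
has local Lipschitz constant $\prec1$ there in the variables $(na,z)$. The same holds for $\M_0$.
\end{lemma}

\begin{proof}
Fix $a$ and $z$. After a phase change and a real orthogonal change of $H$, we have $a=(p,iq,0,\dots,0)$ with $p,q\ge c$. For a small fixed $\sigma$, split $H$ into independent parts by writing $H_1=H_1'+\sigma G_1/p$, $H_2=H_2'+\sigma G_2/q$ and $H_k=H_k'$ otherwise, where $G_1,G_2$ are GUE matrices. Then
\[
X_a=X_a(H')+\sigma(G_1+iG_2).
\]
The first term is a multiple of an elliptic matrix whose bulk, with margin $\nu/2$, contains $z$. By Proposition~\ref{local} we may condition on $H'$ and apply Proposition~\ref{eth} to $Y=(X_a(H')-z)/(\sqrt2\sigma n)$, with $E=I$ and $E=H_k'/n$. Now $H_k'=c_kH_k+H_k''$, where $c_k\ge1/2$ and $H''_k$ is a multiple of a GUE matrix independent of $H$. Hence $|u_i^*H_kv_j|+n|u_i^*v_j|\prec1$ for $i,j\le N^{1/4}$.

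At most $N^\kappa$ singular values are below $3/n$, by Proposition~\ref{local}. If the matrix is changed by $N^{-5}$, its singular vectors with singular value at most $2/n$ lie within $N^{-3}$ of the span of the corresponding $u_i$ or $v_j$. A net argument gives uniformity, and Lemma~\ref{transfer} applies. The consequences follow from first order perturbation theory for eigenvalues and singular values.
\end{proof}

Decay of eigenvector overlaps for a single matrix with independent entries is proved in \cite{CEX}. We need a version for two members of the family, which we obtain by removing one column, as in \cite{ESY}.

\begin{lemma}\label{overlap}
Fix unit vectors $a,b$, both with $s\ge s_0$, and put $\vartheta^2=1-|\langle a,b\rangle|^2$. Let $v$ be a unit eigenvector of $X_a$ for any eigenvalue $\lam$, let $v'$ be one of $X_b$ for a bulk eigenvalue $z$, and put $\alpha=|v^*v'|$. Then $n\vartheta\alpha\prec(1-\alpha^2)^{1/2}$. If $|a-b|\le C\vartheta$, then also $|\lam-z|\alpha\prec(1-\alpha^2)^{1/2}$. The same holds under $\M_0$ for the double eigenvalue of $X_a$.
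\end{lemma}

\begin{proof}
Use Proposition~\ref{schur} with $v=e_1$, and write
\[
X_b-z=\begin{pmatrix}p&\xi(\bar b)^*\\ \xi(b)&Y\end{pmatrix},\qquad v'=\begin{pmatrix}\alpha\\ y\end{pmatrix}.
\]
Removing a row and a column changes the trace in Proposition~\ref{local} by $O(\eta^{-2})$, so the same bounds hold for $Y$. Take $\eta=N^\kappa/n$ and $S=(Y^*Y+\eta^2)^{-1}$. A dyadic sum shows that $SY^*$ has trace norm at most $Cn\log N$. Gaussian concentration, given $Y$, yields outside a negligible set
\begin{gather*}
\|(YY^*+\eta^2)^{-1/2}\xi(b)\|^2\ge c\vartheta^2n/\eta,\\
\|\eta^2S\xi(\bar b)\|\le N^\kappa,\qquad |\xi(\bar b)^*SY^*\xi(b)|\le N^\kappa n\vartheta .
\end{gather*}
A net makes these uniform in $z$. Since $Yy=-\alpha\xi(b)$, the first bound gives $n\vartheta\alpha\prec\|y\|$. Since $y=\eta^2Sy-\alpha SY^*\xi(b)$ and $p\alpha=-\xi(\bar b)^*y$, the other two give $|p|\alpha\prec\|y\|$. Finally $p=\lam-z+O(n|a-b|)$.
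\end{proof}

\section{Close pairs}\label{pairs}

Let $a(\tau)$ be a smooth curve with $|a|=|a'|=1$ and $\langle a',a\rangle=0$, and suppose that $s\ge s_0$ near $\tau_0$. Until Section~\ref{theorems} we work in one short window. Let
\[
N^{1/10}\le L\le2N^{1/10},\qquad a_t=a(\tau_0+t/n),\qquad b_t=a'(\tau_0+t/n),
\]
and put $X(t)=X_{a_t}$ for $0\le t\le L$. A dot denotes $d/dt$. Let $\cB_m$ be the set where $|\zeta|\le(1-m\nu)n$, with $\zeta$ computed at $t=0$. Section~\ref{vectors}, with margin $\nu/2$, applies in $\cB_1$ throughout the window and slightly beyond it.

Consider eigenvalues $\lam_j(t)\in\cB_1$ and $\lam_k(t')$, and call $r=|t-t'|+|\lam_j-\lam_k|$ their \emph{distance}. Applying Lemma~\ref{overlap} to $X(t')$, $X(t)$ and their adjoints gives, for each $\kappa>0$ and outside a negligible set,
\begin{equation}\label{decay}
|v_j^*v_k|\,|u_j^*u_k|\le(1+N^{-\kappa}r^2)^{-1},\qquad |u_j^*v_k|\,|u_k^*v_j|\prec N^{-1}.
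\end{equation}

Let $\tilde H$ be an independent copy of $H$. For $0\le x\le1$ define $X(t,x)$ by replacing $H$ with $\cos(x/n)H+\sin(x/n)\tilde H$. For each $x$ this process has the same law as $X(t)$. It is also a linear combination of $2d$ GUE matrices, and Lemma~\ref{moments} applies to both of its partial derivatives.

Put $M=N^\beta$ and let $M\le\Lam\le M^{61}$. The exponents in expressions $\Lam^C$ below are absolute constants. We choose $\beta>0$ so small that all these expressions are at most $L^{1/100}$. We discard the negligible sets of Section~\ref{vectors} without further comment.

A pair of eigenvalues is \emph{$\Lam$-regular} if it is $\Lam$-isolated, has a member within $\Lam$ of $\cB_2$, and satisfies $|\dot D|\ge1/\Lam$. Let $\mathcal I_\Lam$ be the event that the pair meets $\cB_2$ but is not $\Lam$-regular. Lemmas~\ref{moments} and \ref{isolation} and H\"older's inequality give, for $U\ge0$,
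\begin{equation}\label{irregular}
\M_0\big[|\dot D|\,U\,1_{\mathcal I_\Lam}\big]\le C\Lam^{-1/6}\,\M_0[U^3]^{1/3}.
\end{equation}

For fixed $x$, a \emph{$\Lam$-crossing} $e$ is a time $t_e\in[0,L]$ together with a $\Lam$-regular pair for which $|D|$ has a local minimum at $t_e$ of size at most $L^{-1/4}$. This size is its \emph{height}. Distances between crossings are measured using the midpoints of the pairs.

\begin{lemma}\label{regular}
Suppose that a pair is $\Lam$-regular at $(t_0,x_0)$.
\begin{enumerate}
\item[(i)] For $|t-t_0|+|x-x_0|\le2\Lam^{-6}$ the same circle encloses a $2\Lam$-regular pair, and no eigenvalue is within $\Lam^{-2}$ of the circle. In this region $\dot D/\dot D(t_0,x_0)=1+O(1/\Lam)$ and
\begin{gather*}
|\nabla D|+|\nabla(\lam_j+\lam_k)|\le C\Lam^2,\qquad |\nabla^2D|\le C\Lam^4,\\
\|P_j+P_k\|+\|W\|\le Cn\Lam,\qquad \|\nabla W\|\le Cn\Lam^3.
\end{gather*}
\item[(ii)] Suppose also that $1\le t_0\le L-1$, $|D(t_0,x_0)|\le h$ and $|x-x_0|\le h\le L^{-1/2}$. Then at $x$ the pair has a $2\Lam$-crossing of height at most $C\Lam^2h$, within $C\Lam^3h$ of $t_0$.
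\item[(iii)] Distinct $\Lam$-crossings are at distance at least $\Lam^{-6}$. If they share an eigenvalue curve, their times differ by at least $\Lam^{-6}$.
\item[(iv)] The expected number of $\Lam$-crossings with height at most $h$ and $|\dot D|\le k$ is at most $CNLhk$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the coefficient vector range over a ball of radius $\Lam^{-2}/n$ in $\C^{2d}$. By Lemma~\ref{lipschitz}, $F\ge1/(2\Lam)$ on the circle and $F>0$ within $\Lam^{-2}$ of it. Thus $D$, $\lam_j+\lam_k$, $P_j+P_k$ and
\[
W=\frac1{2\pi i}\oint(2z-\lam_j-\lam_k)(z-X)^{-1}dz
\]
are holomorphic on the ball. Cauchy's estimates give (i), and (ii) follows because $\dot D$ is nearly constant.

These bounds make $|D|^2$ strictly convex within time $\Lam^{-6}$ of a crossing. Any sufficiently close pair with one member inside the circle has both members inside it, and this proves (iii). Each crossing in (iv) keeps $|D|\le3h$ for a time $h/k$. By \eqref{palm} the expected total time spent in this way by all pairs is at most $CNLh^2$.
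\end{proof}

For a $\Lam$-crossing $e$ at $x=0$, a subscript $e$ denotes evaluation at $(t_e,0)$. Put
\[
\omega_e=|\dot D_e|/\dot D_e,\qquad y_e(x)=\Im\big(\omega_e(D_e+x\,\partial_xD_e)\big).
\]
Suppose that $x\le L^{-1/2}$ and the height is at most $\Lam^3x$. Taylor's formula gives
\begin{equation}\label{linear}
\omega_eD(t,x)=|\dot D_e|(t-t_e')+iy_e(x)+O(\Lam^Cx^2)\qquad(|t-t_e|\le\Lam^5x),
\end{equation}
where $|t_e'-t_e|\le C\Lam^3x$. For $\Lam^5x\le|t-t_e|\le\Lam^{-6}$ we have $|D(t,x)|\ge x$.

\begin{lemma}\label{gaussian}
Given $H$, the $y_e(x)$ are jointly Gaussian. The modulus of the mean is the height of $e$, and the standard deviation is $x\sigma_e$, where $|\dot D_e|\prec\sigma_e\le C\Lam$. The correlation for two crossings at distance $r$ has modulus at most $(1+N^{-\kappa}r^2)^{-1}+L^{-1/9}$.
\end{lemma}

\begin{proof}
We have $\partial_xD_e=2Z_e/n$, where $Z_e=\tr(W_eX_{a_{t_e}}(\tilde H))$. Given $H$,
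\[
\E|Z_e|^2=\|W_e\|_2^2,\quad |\E Z_e\bar Z_f|\le|\tr W_eW_f^*|,\quad |\E Z_eZ_f|\le|\tr W_eW_f|.
\]
Move $t_e$ to the nearest multiple of $1/N$; the bounds \eqref{decay} hold for all such times at once. There
\[
W=2(\lam_j-\lam_k)P_j+O(n\Lam L^{-1/8}),
\]
and likewise with $j,k$ exchanged, while $1/\Lam\le|\dot D_e|\prec K_{jk}$. Hence $\|W_e\|_2/n$ is comparable to $K_{jk}$, and $W_e/\|W_e\|_2$ is within $\Lam^CL^{-1/8}$ of a unimodular multiple of $v_ju_j^*$. Now use \eqref{decay} and $\tr W_e^2=2D_e$.
\end{proof}

\begin{lemma}\label{crowding}
The expected number of pairs of distinct $\Lam$-crossings in $[1,L-1]$, with heights at most $\Lam^4/L$ and distance at most $L^{1/10}$, is at most $\Lam^CNL^{-1/5}$.
\end{lemma}

\begin{proof}
We may count them at $x=L^{-1/2}$. By Lemma~\ref{regular} each such pair comes from two distinct $2\Lam$-crossings $e,f$ at $0$, with heights at most $C\Lam^2x$ and distance at most $2L^{1/10}$. Parts (iii) and (iv) of that lemma bound the expected number of candidates by $\Lam^CL^{3/10}NLx$.

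By \eqref{linear} we need both $|y_e(x)|$ and $|y_f(x)|$ to be at most $\Lam^C/L$. Their standard deviations exceed $x\Lam^{-2}$ and their correlation has modulus at most $1-\Lam^{-13}$. Given $H$, the probability is therefore at most $\Lam^C/L$.
\end{proof}

\section{Random exchanges}\label{exchanges}

The map $(H,t)\mapsto X(t)$ is a submersion onto the space of complex matrices, in which a multiple eigenvalue has real codimension $2$. Hence the curves $\lam_j(t)$ almost surely do not meet.

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put
\[
\eps=M^4/L,\qquad w_0=L/M,\qquad w(y)=w_0\chi(y/\eps)^2 .
\]
Given $H$, let $J(t)$ be the Markov chain that starts from a uniform index and jumps from $j$ to $k$ at rate $w_{jk}=w(|D_{jk}(t)|)$. Its transition matrices $Q_{tt'}$ are doubly stochastic, so $J(t)$ is always uniform. We abbreviate $\zeta_{J(t)}(t)$ to $\zeta_J(t)$; here $\zeta_j(t)$ is computed using $\rho$ at time $t$.

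Let $0\le\Psi\le1$ be a fixed smooth function of $\zeta/n$, equal to $1$ for $|\zeta|\le(1-7\nu)n$ and to $0$ for $|\zeta|\ge(1-6\nu)n$. For $|\mu|\le1$ put $\Phi(\zeta)=\exp(i\Re(\bar\mu\zeta)/L)$ and
\[
\Delta(w)=\E\,\Psi(\zeta_J(0))\big(1-\Phi(\zeta_J(L)-\zeta_J(0))\big).
\]
The true eigenvalue curves correspond to $\Delta(0)$.

\begin{proposition}\label{averaging}
$|\Delta(w)|\prec M^{-1/15}$.
\end{proposition}

\begin{proof}
Let $\phi_j(t)=\sum_kQ_{tL}(j,k)\Phi(\zeta_k(L))$. Then $|\phi_j|\le1$ and $\dot\phi_j=\sum_kw_{jk}(\phi_j-\phi_k)$. Differentiating $\sum|\phi_j|^2$ gives
\begin{equation}\label{energy}
\int_0^L\sum_{j,k}w_{jk}|\phi_j-\phi_k|^2\,dt\le N .
\end{equation}
Put $\psi_j=(\Psi\bar\Phi)(\zeta_j(t))$. Up to $O(L/n)$, the number $\Delta(w)$ is the increment of $N^{-1}\E\sum\psi_j\phi_j$ over $[0,L]$. We have
\[
\frac d{dt}\sum_j\psi_j\phi_j=\sum_j\dot\psi_j\phi_j+\sum_{j<k}w_{jk}(\psi_j-\psi_k)(\phi_j-\phi_k),
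\]
and the last sum contributes $O(w_0\eps^2)=O(M^7/L)$.

Since $\dot\zeta_j+\rho\dot{\bar\zeta}_j=\dot\lam_j-\dot\rho\bar\zeta_j$, the derivative $L\dot\psi_j$ is a linear combination of $\dot\lam_j-\dot\rho\bar\zeta_j$ and its conjugate. The coefficients are functions $G(\lam_j)$, supported in $\cB_5$ and bounded together with their gradients. By \eqref{ward} we may replace $\bar\zeta_j$ by $\sum_{k\ne j}(\lam_j-\lam_k)^{-1}$, with error $O(1/n)$. By Lemma~\ref{moments} we may insert a factor $\chi(K_jM^{-1/10})$, with error $O(M^{-1/10})$. It therefore suffices to estimate
\begin{equation}\label{target}
\frac1{NL}\int_0^L\E\sum_jU_j\Big(\dot\lam_j-\dot\rho\sum_{k\ne j}\frac1{\lam_j-\lam_k}\Big)dt,
\end{equation}
where $U_j=G(\lam_j)\chi(K_jM^{-1/10})\phi_j$. The conjugate term is treated identically.

\emph{Integration by parts.} Fix $t$. Let $\partial_j$ be the complex linear extension of differentiation in $H$, taken in the direction $b_tP_j(t)/n$. Thus
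\[
\partial_jX(t')=(a_{t'}\cdot b_t)P_j/n,\qquad \partial_jX(t')^*=\langle b_t,a_{t'}\rangle P_j/n .
\]
We have $\dot\lam_j=\tr(P_jX_{b_t})/n$ and $\dot\rho=2a_t\cdot b_t/n$. Also $dP_j=P_j\,dX\,S_j+S_j\,dX\,P_j$, where $S_j=\sum_{k\ne j}P_k/(\lam_j-\lam_k)$. Gaussian integration by parts, applied to the bounded field $\sum_jU_jP_j$, turns the expectation in \eqref{target} into $\E\sum_j\partial_jU_j$. The derivative here includes the jumps of $\phi_j$ as a function of $H$; we justify this below.

At $t'=t$ we have $\partial_jX^*=0$, and $\partial_jX$ is a multiple of $P_j$. Hence $\partial_jK_j=0$ and $\partial_jG(\lam_j)=O(1/n)$. Only $\partial_j\phi_j$ remains. Since $|\langle b_t,a_{t'}\rangle|\le|t-t'|/n$, the bounds \eqref{decay} give
\[
|\partial_j\lam_k(t')|\prec K_jK_k/n,\qquad |\partial_j\bar\lam_k(t')|\prec K_jK_k/(1+r).
\]
As $r\le Cn$, on the support of the cut-offs every close pair at time $t'$ satisfies
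\begin{equation}\label{influence}
|\partial_jD_{kl}|+|\partial_j\bar D_{kl}|\prec M^{1/10}K_{kl}/(1+r).
\end{equation}
This also holds under $\M_0$. On the exceptional sets the left side is at most $CnMK_{kl}$, and these sets contribute negligibly by H\"older's inequality.

\emph{The jumps.} The function $\phi_j(t)$ can jump when $X(t')$ has a multiple eigenvalue for some $t'\in[t,L]$. Let $\mathcal Z$ be the closed set of $H$ for which this occurs in any way other than a single $2\times2$ Jordan block at a single interior time with $\dot D\ne0$. We claim that $\mathcal Z$ has zero hypersurface measure.

End times and singular points of the discriminant give sets of codimension at least $2$. Points with $\dot D=0$ are critical for the projection of the manifold $\{(H,t'):D=0\}$ to $H$, so their image is null by the area formula. Otherwise a collision defines a hypersurface with normal
\[
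\omega\,a_{t'}\otimes W+\bar\omega\,\bar a_{t'}\otimes W^*,\qquad \omega\ne0,
\]
where $W$ is nilpotent of rank one. The only rank one matrices in the span of $W,W^*$ are multiples of $W$ or $W^*$. The normal therefore determines the two lines through $a_{t'}$ and $\bar a_{t'}$, and hence $t'$. So collisions at two different times give a transversal intersection. This proves the claim.

Off $\mathcal Z$ the field is locally Lipschitz on each side of at most one hypersurface. If $\lam_k,\lam_l$ collide there at time $t'$, their futures are interchanged across it, and the jump of $\phi_j(t)$ has modulus
\[
|Q_{tt'}(j,k)-Q_{tt'}(j,l)|\,|\phi_k(t')-\phi_l(t')| .
\]
The estimates below show that the divergence of the field off $\mathcal Z$ has finite mass. As the field is bounded, covering $\mathcal Z$ by balls of small total surface area shows that $\mathcal Z$ contributes nothing.

By the Kac--Rice formula, \eqref{influence} and $\sum_jQ_{tt'}(j,k)=1$, the contribution of the jumps to \eqref{target} is
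\[
\prec M^{1/10}\Big(\frac Ln+\frac1L\int_0^L\M_0\big[1_{\cB_2}(\lam_1)\,|\dot D|\,K_{12}\,|\phi_1-\phi_2|\big]\,dt'\Big).
\]
The term $L/n$ accounts for collisions outside $\cB_2$, for which $r\ge cn$. Suppose that the pair is $M$-regular and $t'\le L-1$. By Lemma~\ref{regular}, for a time $c\eps/M^2$ the chain jumps between the two indices at rate $w_0$, and to no other index. Since $w_0\eps=M^3$, this gives $|\phi_1-\phi_2|\le2e^{-cM}$. Using \eqref{irregular} for the irregular pairs, we find that the jumps contribute $\prec M^{1/10-1/6}=M^{-1/15}$.

\emph{The absolutely continuous part.} Duhamel's formula gives
\[
\partial_j\phi_j(t)=\int_t^L\sum_{k,l}Q_{tt'}(j,k)\,(\partial_jw_{kl})\,(\phi_l-\phi_k)\,dt' .
\]
We use \eqref{influence}, sum over $j$ and integrate over $t$. The contribution to \eqref{target} is
\[
\prec\frac{M^{1/10}}{NL}\,\E\int_0^L\sum_{k,l}K_{kl}\,\big|w'(|D_{kl}|)\big|\,|\phi_k-\phi_l|\,dt' .
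\]
Now $w'^2\le Cw\,w_0\eps^{-2}$, while $\E\sum K_{kl}^2\,1_{|D_{kl}|\le2\eps}\le CN\eps^2$ by \eqref{palm} and Lemma~\ref{moments}. The Cauchy--Schwarz inequality and \eqref{energy} bound the last display by $CM^{1/10}(w_0/L)^{1/2}=CM^{-2/5}$.
\end{proof}

\section{Removing the exchanges}\label{removal}

\begin{proposition}\label{comparison}
$|\Delta(w)-\Delta(0)|\prec M^{-1}$.
\end{proposition}

\begin{proof}
Put $\Lam=M^{60}$ and $\eps_1=M^9/L$. We run the chain for $X(t,\eps_1)$, which does not change its law, and describe it by a graph that depends only on $H$. Steps 1--4 apply both to $w$ and to the zero rate.

\emph{Step 1. The graph.} The vertices are the $2\Lam$-crossings at $x=0$ with $t_e\in[1,L-1]$ and height at most $\Lam^3\eps_1$. Their expected number is at most $N\Lam^C$. For each vertex, delete the times $|t-t_e|<\Lam^{-7}$ from its two eigenvalue curves. The remaining arcs are the edges. By Lemma~\ref{regular} each edge lasts at least $\Lam^{-7}$, and each vertex has two incoming and two outgoing edges.

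As $t$ crosses the deleted interval, $\omega_eD$ runs from near the negative real axis to near the positive one, for every $x\in[0,\eps_1]$. At both ends $|D|\ge c\Lam^{-8}$. Continuing its square root above or below the origin gives the two bijections from incoming to outgoing edges. We call them the routes $+$ and $-$.

Given numbers $q_e\in[0,1]$, a \emph{graph walk} starts on a uniform initial edge and takes route $+$ at $e$ with probability $q_e$. Whatever the $q_e$ are, it visits each edge with probability $1/N$. Hence two graph walks can be coupled so that they differ with probability at most
\begin{equation}\label{coupling}
\frac2N\sum_e|q_e-q_e'| .
\end{equation}

\emph{Step 2. The chain follows the graph.} Call an edge with time interval $I$ \emph{sound} if it extends to a simple eigenvalue on $I\times[0,\eps_1]$, and at $x=\eps_1$ this eigenvalue belongs to no pair with $|D|\le2\eps$. We claim that the expected number of unsound edges beginning in $\cB_3$ is $\prec N/M$.

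Extend each edge to $I\times[0,x^*)$, with $x^*\le\eps_1$ maximal. Apply Morrey's inequality on squares resting on $I\times\{0\}$. The extension stays within
\[
\int_I|\dot\lam(t,0)|\,dt+C\|\nabla\lam\|_{L^3(I\times[0,x^*))}
\]
of its initial point. Different edges have disjoint extensions. By Lemma~\ref{moments}, the expected number that begin in $\cB_3$ and leave $\cB_2$ is at most $CNL/n$.

Consider the other edges. Suppose that the extension belongs to a pair with $|D|\le4\eps$ at a point with $2\le t\le L-2$. Then the pair is not $\Lam$-regular, for otherwise Lemma~\ref{regular}(ii) would produce a vertex whose deleted interval contains $t$.

If the extension fails to be simple, it meets a collision, and each collision accounts for at most two edges. The Kac--Rice formula in the variables $(t,x)$ and \eqref{irregular}, with $U=|\partial_xD|$, bound the expected number of these collisions by
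\[
CN\eps_1(L\Lam^{-1/6}+1)\le CN/M .
\]
Otherwise some pair containing the eigenvalue reaches $|D|\le2\eps$ at $x=\eps_1$. The expected number of pairs with $|D|\le4\eps$ at $t=0$ is $O(N\eps^2)$. In all other cases $|D|$ falls from $4\eps$ to $2\eps$ along the edge, so $\int|\dot D|\,1_{|D|\le4\eps}\,dt\ge2\eps$. In the bulk $|\dot D|\prec K_{jk}$. By \eqref{palm} and Lemmas~\ref{moments} and \ref{isolation}, the expected number of such edges is $\prec N\eps(L\Lam^{-1/6}+1)$. This proves the claim.

The chain cannot jump on a sound edge, and at a vertex it jumps only within the pair. So it follows a graph walk, with probabilities $\hat q_e$ depending on $H$ and $\tilde H$, until it enters an unsound edge. Its path has expected length $O(L)$. The probability that it starts in $\cB_5$ and leaves $\cB_4$ is therefore $O(L/n)$. At $t=0$ and $t=L$, continuation in $x$ moves an eigenvalue by $O(\eps_1)$ on average. It follows that, with error $\prec1/M$, we may compute $\Delta$ from the end points of this graph walk.

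\emph{Step 3. The probabilities at a vertex.} The number of jumps at $e$ is Poisson with mean $\int w(|D|)\,dt$, and each jump changes the route. Put $y_e=y_e(\eps_1)$ and
\[
q_e^w(y)=\frac12+\frac{\operatorname{sgn}y}2\exp\Big(-\frac2{|\dot D_e|}\int_{-\infty}^\infty w\big(\sqrt{p^2+y^2}\,\big)\,dp\Big).
\]
The error in \eqref{linear} is $O(\Lam^CL^{-2})$, the relevant times form an interval of length at most $\Lam^C/L$, and $|w'|\le L^2$. Hence $|\hat q_e-q_e^w(y_e)|\le\Lam^C/L$ unless $|y_e|\le\Lam^CL^{-2}$. Given $H$, the latter event has probability at most $\Lam^C/L$. By \eqref{coupling} we may replace $\hat q_e$ by $q_e^w(y_e)$, with error $\Lam^C/L$.

\emph{Step 4. Independence.} By Lemma~\ref{crowding} and Markov's inequality, the walk visits at most $L^{1/40}$ vertices, at mutual distances at least $L^{1/10}$, except with probability $\Lam^CL^{-1/40}$. The correlations between the corresponding $y_e$ have modulus at most $2L^{-1/9}$, by Lemma~\ref{gaussian}.

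Fix $H$ and reveal the $y_e$ as the walk reaches them. Suppose that the values revealed so far, after centring and normalization, are $g_1,\dots,g_m$. The conditional law of the next one is then within $CL^{-1/9}\sum_i(1+|g_i|)$ of its marginal law in total variation. Summing over the steps, we may replace the $y_e$ by independent variables with the same marginals, with a further error $CL^{1/20-1/9}$. The result is the graph walk with probabilities $\bar q_e^{\,w}=\E(q_e^w(y_e)\mid H)$.

\emph{Step 5. Cancellation.} The function $q_e^w-q_e^0$ is bounded, odd and supported in $[-2\eps,2\eps]$. The density of $y_e$ has derivative $O((\eps_1\sigma_e)^{-2})$. Consider the vertices with $h\le\eps_1\sigma_e<2h$. For these,
\[
|\bar q_e^{\,w}-\bar q_e^{\,0}|\le C\min\{1,\eps^2/h^2\},
\]
and the difference is $O(N^{-10})$ unless the height is at most $N^\kappa\max\{\eps,h\}$. They also satisfy $|\dot D_e|\prec h/\eps_1$. By Lemma~\ref{regular}(iv) their expected contribution to \eqref{coupling} is
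\[
\prec L\,\frac h{\eps_1}\max\{\eps,h\}\min\Big\{1,\frac{\eps^2}{h^2}\Big\}\le\frac{L\eps^2}{\eps_1}=\frac1M .
\]
Only $O(\log N)$ dyadic values of $h$ occur, and the proposition follows.
\end{proof}

\section{The main theorems}\label{theorems}

\begin{theorem}\label{flow}
Let $a:[0,1]\to\C^d$ be smooth, with $|a|=1$, $a'\ne0$ and $\langle a',a\rangle=0$. Suppose that $\rho=a\cdot a$ satisfies $|\rho|<1$ on $(0,1)$. Then the eigenvalues of $X_{a(\tau)}$ almost surely form $N$ disjoint curves $\lam_j(\tau)$. There are random points $z_1,\dots,z_N$, whose empirical distribution converges in probability to the uniform distribution on the unit disc, such that
\begin{equation}\label{lln}
\lim_{N\to\infty}\E\,\frac1N\sum_j\ \sup_{0\le\tau\le1}\big|N^{-1/2}\lam_j(\tau)-z_j-\rho(\tau)\bar z_j\big|=0 .
\end{equation}
On each compact subinterval of $(0,1)$, the expected number of $j$ for which the supremum exceeds $N^{-c}$ is $o(N)$. Here $c>0$ is an absolute constant.
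\end{theorem}

\begin{proof}
Disjointness in the interior was noted in Section~\ref{exchanges}, and the spectra at the two ends are almost surely simple. Put $z_j(\tau)=\zeta_j(\tau)/n$ and $z_j=z_j(1/2)$. The elliptic law gives the distribution of the $z_j$.

Fix a compact subinterval containing $1/2$ and parametrize it by arc length. Divide it at points $\tau_0<\tau_1<\dots$ into windows of length $L/n$. In each window Propositions~\ref{averaging} and \ref{comparison} give $|\Delta(0)|\prec M^{-1/15}$, uniformly for $|\mu|\le1$. Put $Y_j=|\zeta_j(L)-\zeta_j(0)|/L$, in the time variable of the window. Averaging the real part of $\Delta(0)$ over $\mu$ yields
\[
\E\,\frac1N\sum_j\Psi(\zeta_j(0))\min\{1,Y_j^2\}\prec M^{-1/15}.
\]
Lemma~\ref{moments} gives $\E\sum Y_j^2\le CN$. The Cauchy--Schwarz inequality and a sum over the windows now show that
\[
\E\,\frac1N\sum_j\sum_i\Psi(\zeta_j(\tau_i))\,|z_j(\tau_{i+1})-z_j(\tau_i)|\prec M^{-1/30}.
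\]
Apart from a set of indices of expected size $o(N)$, the inner sum is therefore at most $M^{-1/40}$, and $\int|z_j'|^2d\tau\le M$. The second bound makes the oscillation of $z_j$ in each window at most $(ML/n)^{1/2}$. If also $|z_j(\tau_0)|\le1-8\nu$, induction shows that $\Psi(\zeta_j(\tau_i))=1$ for all $i$. The oscillation of $z_j$ on the whole subinterval is then at most $2M^{-1/40}$. Since $\nu$ is arbitrary, this proves the last assertion, with $c=\beta/50$.

The first bound of Lemma~\ref{moments} is uniform up to the ends of the curve. Thus $\lam_j/n$ travels an average distance $O(h)$ during $[0,h]\cup[1-h,1]$. The suprema in \eqref{lln} have bounded second moments, so \eqref{lln} follows on letting first $N\to\infty$ and then $h\to0$.
\end{proof}

Now take $d=2$, $A=H_1$ and $B=H_2$. Along a curve in the $\gam$-plane, the condition $\langle a',a\rangle=0$ is satisfied by
\begin{equation}\label{lift}
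a=\frac{e^{-i\varphi}(1,\gam)}{\sqrt{1+|\gam|^2}},\qquad \varphi=\int\frac{\Im(\bar\gam\,d\gam)}{1+|\gam|^2},\qquad \rho=e^{-2i\varphi}\frac{1+\gam^2}{1+|\gam|^2}.
\end{equation}
Note that $|\rho|<1$ exactly when $\gam$ is not real. Let $F_{\rm sc}$ be the distribution function of the semicircle law on $[-2,2]$.

\begin{theorem}\label{main}
Let $A,B$ be independent GUE matrices. Let $g$ be a smooth regular arc on the Riemann sphere from $0$ to $\infty$ whose other points lie in the upper half-plane, and define $\Theta$ by \eqref{Theta}. Then the monodromy permutation $\pi$ is almost surely defined, and
\[
\frac1N\sum_j\delta_{(j/N,\ \pi(j)/N)}
\]
converges weakly in probability to the law of
\[
\big(F_{\rm sc}(2\Re Z),\ F_{\rm sc}(2\Re(e^{-i\Theta}Z))\big),
\]
where $Z$ is uniform in the unit disc. The proportion of pairs $j<k$ with $\pi(j)>\pi(k)$ converges in probability to $\arccos(\cos\Theta)/\pi$.
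\end{theorem}

\begin{proof}
Apply Theorem~\ref{flow} to \eqref{lift}, with $\varphi=0$ at the origin. Since $d\varphi=|\gam|^2(1+|\gam|^2)^{-1}d\arg\gam$, integration by parts shows that $\arg\gam-\varphi\to\Theta$ at the far end. The curve $a$ therefore runs from $(1,0)$ to $(0,e^{i\Theta})$, and $\rho$ runs from $1$ to $e^{2i\Theta}$. At the two ends \eqref{lln} gives
\[
\E\,\frac1N\sum_j\Big(\big|\alpha_j/n-2\Re z_j\big|+\big|\beta_{\pi(j)}/n-2\Re(e^{-i\Theta}z_j)\big|\Big)\to0 .
\]
This is the statement in the introduction. By the semicircle law, $F_{\rm sc}(\alpha_j/n)-j/N$ tends to $0$ in probability, uniformly in $j$, and similarly for $B$. This proves the first assertion.

The limit has uniform marginals. Hence the proportion of inversions tends to the probability that $\Re(Z-Z')$ and $\Re(e^{-i\Theta}(Z-Z'))$ have opposite signs, where $Z'$ is an independent copy of $Z$. The argument of $Z-Z'$ is uniform, which gives the stated value.
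\end{proof}

\begin{remark}
Replacing $B$ by $B+3\sqrt N\,I$ leaves $\pi$ unchanged and makes $B$ positive definite with probability tending to $1$. The pencil is then one of those considered in \cite[Section 4]{D}. The permutation defined there is $\pi^{-1}$, which has the same limit.
\end{remark}

\begin{example}
On the ray $\arg\gam=\theta$ there are $(\theta/\pi+o(1))\binom N2$ inversions. The limit passes from the identity to the reversal as $\theta$ increases from $0$ to $\pi$. By \cite{S} the branch points are asymptotically uniform on the sphere. So, to leading order, the number of inversions equals the number of branch points in the sector $0<\arg\gam<\theta$.
\end{example}

\begin{example}
The matrix $A+iB$ has independent Gaussian entries, and its spectrum fills a disc. Let $\gam$ run once anticlockwise around a smooth Jordan curve through $i$ that bounds a region $\Omega$ in the upper half-plane. By \eqref{lift} and Theorem~\ref{flow}, all but $o(N)$ of the eigenvalues $\lam$ return as $e^{i\varphi}\lam+O(N^{1/2-c})$, where
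\[
\varphi=\int_\Omega\frac{2\,d^2\gam}{(1+|\gam|^2)^2}
\]
is half the spherical area of $\Omega$. The matrix returns to its initial value, but its eigenvalues are permuted by an approximate rotation.
\end{example}

\begin{example}\label{memory}
For $\gam=it$ we have $\varphi=0$ and $\rho=(1-t^2)/(1+t^2)$. Hence all but $o(N)$ of the eigenvalues of $A+itB$ satisfy
\[
\Re\lam_j(t)=\frac{\alpha_j}{\sqrt{1+t^2}}+o(\sqrt N),
\]
uniformly for bounded $t$. The strips observed in \cite{BCP} thus shrink to vertical segments, and the real part of an eigenvalue determines its starting point to leading order.
\end{example}

\begin{remark}
The exponent $c$ that we obtain is very small. A random walk heuristic suggests that the true deviation in Theorem~\ref{flow} is of order $N^{-1/4}$. We do not prove this, nor do we treat ensembles other than the GUE.
\end{remark}

\end{document}
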